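\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\def\Dim{\noindent{\bf Proof.}\ }
\def\finedim{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Oc{{\cal O}}
\def\Pc{{\cal P}}
\def\Uc{{\cal U}}
\def\Wc{{\cal W}}
\def\Yc{{\cal Y}}
\allowdisplaybreaks

\begin{document}

\title{Ergodic Control and Filter Stability for Partially Observed\\ Infinite Dimensional SDEs with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the ergodic control problem for a stochastic equation in a Hilbert space, with degenerate noise, when the controller sees the state only through a bounded function corrupted by white noise. We assume that two solutions can be driven together by a shift of the noise; for dissipative equations no shift is needed. Without any smallness or observability condition on the observation, we show that the discounted value functions are H\"older continuous in the prior, uniformly in the discount. This yields an ergodic dynamic programming equation, its representation by a constrained ergodic BSDE through randomization of the control, and an optimal control adapted to the observation alone. We also prove that the nonlinear filter forgets its prior exponentially fast, uniformly over all feedback controls. The results apply to the two dimensional Navier--Stokes equations with finitely many forced modes.
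\end{abstract}

\section{Introduction}

We study two long-time questions for a partially observed system whose state lives in a Hilbert space and whose noise may be degenerate. The first is whether the ergodic control problem admits a dynamic programming equation. The second is whether the nonlinear filter forgets its prior at an exponential rate. To our knowledge both have remained open for nonlinear equations of this kind, and we answer both positively.

Our starting point is the treatment of the fully observed problem by Cosso, Guatteri and Tessitore \cite{CGT}. They replace nondegeneracy of the noise by the contraction of trajectories, which gives a Lipschitz bound on the value functions independent of the discount. They pass to the limit by compactness of the state, and they describe the limit through a constrained backward stochastic differential equation (BSDE), obtained by randomizing the control with an independent Wiener process. We follow this program, with the filter as state. Its first step, however, cannot be repeated. A change of the initial state changes the observation, hence the control, and the effect on the control may last forever.

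The closest results on ergodic control with partial observation are due to Borkar \cite{B1,B2} and Borkar and Budhiraja \cite{BoBu}; see also \cite[Chapter 8]{ABG}. They obtain martingale dynamic programming principles for finite dimensional diffusions, with wide sense controls, under asymptotic flatness, in dimension one, or under nondegeneracy. Optimal wide sense controls are constructed in \cite{BhBo}. In discrete time, the average cost equation is known under positivity conditions, going back to Platzman \cite{Pl}, or when a contraction constant of the filter is smaller than one \cite{DKY}. Randomization of the control was applied to finite horizon problems with partial observation in \cite{BCFP}, following \cite{KP}.

As for the filter, exponential stability is known under global or local minorization of the transition kernel \cite{AZ,DFMP}, under log-concavity \cite{Wh}, or under conditional Poincar\'e inequalities \cite{KM}. Minorization typically fails in infinite dimension, where transition probabilities tend to be mutually singular. The closest result is that of Tong and van Handel \cite{TvH}, extending \cite{vH}. It proves stability for signals admitting an asymptotic coupling, including the Navier--Stokes equations. It gives no rate, and the signal is uncontrolled.

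We now describe the results. The state $X$ and the observation $Y$ satisfy
\[
dX_t=\big(AX_t+F(X_t,u_t)\big)dt+G(X_t,u_t)\,dW^1_t,\qquad dY_t=h(X_t,u_t)\,dt+dB_t,
\]
where $X_0$ has law $\mu$ and $u$ is adapted to $Y$. Let $\pi^{\mu,u}_t$ be the filter computed from the prior $\mu$, and set
\[
v^\beta(\mu)=\inf_u\E^{\mu,u}\int_0^\infty e^{-\beta t}\ell(X_t,u_t)\,dt,\qquad
v_T(\mu)=\inf_u\E^{\mu,u}\int_0^T\ell(X_t,u_t)\,dt .
\]
We write $\Wc$ for a bounded Kantorovich distance and $M(\mu)$ for an exponential moment of $\mu$. Theorems \ref{T:filter} and \ref{T:holder} state that
\begin{align*}
\E^{\mu',u}\,\Wc\big(\pi_t^{\mu',u},\pi_t^{\mu,u}\big)&\le Ce^{-ct}\big(M(\mu)+M(\mu')\big),\\
|v^\beta(\mu)-v^\beta(\mu')|&\le C\big(M(\mu)+M(\mu')\big)\Wc(\mu,\mu')^\vartheta,
\end{align*}
with constants independent of $u$ and $\beta$. The two priors may be mutually singular. We deduce a solution $(w,\lambda)$ of the ergodic dynamic programming equation (Theorem \ref{T:DP}), its BSDE representation (Theorem \ref{T:BSDE}), the bound $|v_T(\mu)-\lambda T|\le CM(\mu)$, and an optimal ergodic control (Theorem \ref{T:erg}).

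The method is to study the cost of a strategy as a function of the hidden initial state, while the controller keeps a fixed and possibly wrong prior. Such functions satisfy a Harnack inequality with an arbitrarily small defect (Lemma \ref{L:T}). Since they can be centered with respect to the filter at every time, this inequality yields a contraction. Several ingredients come from earlier work. Couplings obtained by shifting the noise, and norms combining a Lyapunov weight with a H\"older seminorm, are tools of the ergodic theory of SPDEs \cite{HM,GMR,BKS}. Backward propagation of centered test functions is used for filters in \cite{KM}. The use of positivity to bound the oscillation of the value function is in the spirit of \cite{Pl}.

Section \ref{S:form} contains the formulation and the assumptions. The coupling estimates and the stability of the filter are in Section \ref{S:filter}, and the vanishing discount limit is in Section \ref{S:disc}. Section \ref{S:BSDE} deals with the randomized problem. Section \ref{S:erg} treats the long horizon and ergodic problems and ends with two examples.

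\section{Infinite/finite horizon problems with partial observation}\label{S:form}

\subsection{General notation}

$H$, $\Xi$ and $U$ are real separable Hilbert spaces. For a probability $\mu$ on $H$ we write $\mu(\varphi)=\int\varphi\,d\mu$. Let $\Wc$ be the Kantorovich distance for the metric $1\wedge|x-x'|$. It metrizes weak convergence, and
\begin{equation}\label{dual}
\Wc(\mu,\mu')=\sup_\varphi\big(\mu'(\varphi)-\mu(\varphi)\big),
\end{equation}
where $\varphi$ runs over a fixed countable family of functions with $|\varphi(x)-\varphi(x')|\le1\wedge|x-x'|$. For $\eta>0$ set
\[
V_\eta(x)=e^{\eta|x|^2},\qquad M_\eta(\mu)=\mu(V_\eta)^{1/4},\qquad \Pc_\eta=\{\mu:M_\eta(\mu)<\infty\},\qquad\Pc=\bigcup_{\eta>0}\Pc_\eta .
\]

\subsection{Formulation of the control problems}

\paragraph{State process.} On a stochastic basis carrying a cylindrical Wiener process $W^1$ on $\Xi$ and a progressively measurable $U$-valued process $u$, consider
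\begin{equation}\label{state}
dX_t=\big(AX_t+F(X_t,u_t)\big)dt+G(X_t,u_t)\,dW^1_t,\qquad X_0=x\in H .
\end{equation}
Solutions may be mild or variational. We use only the following properties, which are checked for concrete equations in Section \ref{S:erg}. The constants $C_*\ge1$ and $\kappa,\eta_0,q>0$ do not depend on the basis, on $x$ or on $u$.

\begin{itemize}
\item[{\bf(A.1)}] Equation \eqref{state} has a continuous solution $X^{x,u}$. It is pathwise unique up to any stopping time and is a measurable function of $(x,u,W^1)$. Moreover $\E\sup_{t\le T}|X^{x,u}_t|^2\le C_T(1+|x|^2)$.
\item[{\bf(A.2)}] $\E\exp(\eta_0|X_t^{x,u}|^2)\le C_*\exp(C_*\eta_0e^{-\kappa t}|x|^2)$ for all $t\ge0$.
\item[{\bf(A.3)}] For all $x'\ne x$ there are a progressively measurable $\Xi$-valued process $\gamma$ and a continuous solution $\tilde X$ of \eqref{state}, started at $x'$ and with $dW^1_t$ replaced by $dW^1_t+\gamma_t\,dt$, such that $|\gamma_t|\le C_*|X^{x,u}_t-\tilde X_t|$ and
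\[
\E\,\Gamma^q\le C_*e^{\eta_0|x|^2},\qquad\text{where}\quad\Gamma:=\sup_{t\ge0}\frac{e^{\kappa t}|X^{x,u}_t-\tilde X_t|}{|x-x'|}.
\]
\item[{\bf(A.4)}] For $t,R>0$, the laws of $X_t^{x,u}$, with $|x|\le R$ and $u$ arbitrary, form a tight family. If $u^n\to u$ in measure on $\Omega\times[0,t]$, then $X_t^{x,u^n}\to X_t^{x,u}$ in probability.
\end{itemize}
On the observation function and the running cost we assume:
\begin{itemize}
\item[{\bf(A.5)}] $h:H\times U\to\R^m$ and $\ell:H\times U\to\R$ are bounded and continuous. They are Lipschitz in $x$, uniformly in the control variable.
\end{itemize}
These five assumptions are in force throughout.

\paragraph{Observation and controls.} Let $(\Omega,{\cal F},\Q)$ carry $W^1$, an $m$-dimensional Wiener process $Y$, and a cylindrical Wiener process $W^2$ on $U$, all independent. Let $(\Oc_t)$ be the augmented filtration of $(Y,W^2)$, and let $\Uc$ be the set of $(\Oc_t)$-progressively measurable $U$-valued processes. A control is \emph{strict} if it is adapted to $Y$ alone. The process $W^2$ will serve to randomize the control. Set
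\[
L_t^{x,u}=\exp\Big(\int_0^th(X_r^{x,u},u_r)\cdot dY_r-\frac12\int_0^t|h(X_r^{x,u},u_r)|^2dr\Big).
\]
On any finite horizon $T$, put $\P^{x,u}=L_T^{x,u}\Q$ and write $X$ for $X^{x,u}$. Under $\P^{x,u}$ the processes $W^1$, $W^2$ and $B=Y-\int_0^\cdot h(X_r,u_r)dr$ are independent Wiener processes. We write $\E^{\mu,u}=\int\E^{x,u}\mu(dx)$.

\paragraph{The filter.} For a prior $\mu$ define
\[
\pi_t^{\mu,u}(\varphi)=\frac{\int\E_\Q[L_t^{x,u}\varphi(X_t^{x,u})\,|\,\Oc_t]\,\mu(dx)}{\int\E_\Q[L_t^{x,u}\,|\,\Oc_t]\,\mu(dx)} .
\]
Under $\P^{\mu,u}$ this is the conditional law of $X_t$ given $\Oc_t$, see \cite{BC}. It is a functional of $(Y,W^2)$, so it is also defined under $\P^{x,u}$ for every $x$, where it is a wrongly initialized filter. All these measures have the same null sets in $\Oc_t$.

We use the usual \emph{restart property}, which follows from {\bf(A.1)} and the multiplicativity of $L$. Once the past up to time $t$ is frozen, the shifted control belongs to $\Uc$. The system then evolves as the one started from $X_t$, and the filter evolves as the one started from $\pi_t^{\mu,u}$.

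\paragraph{Infinite and finite horizon control problems.} For $\beta>0$ and $T>0$ let
\[
J^\beta(x,u)=\int_0^\infty e^{-\beta t}\,\E^{x,u}\ell(X_t,u_t)\,dt,\qquad J_T(x,u)=\int_0^T\E^{x,u}\ell(X_t,u_t)\,dt,
\]
and
\[
v^\beta(\mu)=\inf_{u\in\Uc}\mu\big(J^\beta(\cdot,u)\big),\qquad v_T(\mu)=\inf_{u\in\Uc}\mu\big(J_T(\cdot,u)\big).
\]
Freezing the path of $W^2$ and using Fubini's theorem, one sees that strict controls give the same infima.

\section{Coupling estimates and stability of the filter}\label{S:filter}

Fix $\eta\in(0,\eta_0]$ and drop it from the notation. Unless otherwise indicated, constants depend only on $\eta$ and on the data in {\bf(A.1)}--{\bf(A.5)}. Choose $t_0>0$ with $C_*e^{-\kappa t_0}\le1/4$. By Jensen's inequality there is $\vartheta\in(0,1/4]$ such that
\begin{equation}\label{jensen}
\E\,V(X_t^{x,u})\le C_*V(x)^{1/4}\quad(t\ge t_0),\qquad\qquad\E\,\Gamma^{4\vartheta}\le C_*V(x)^{1/4}.
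\end{equation}
Set
\[
\Phi(x,\mu)=V(x)^{1/4}+M(\mu)\ \ge2,\qquad d(x,x')=(1\wedge|x-x'|)^\vartheta .
\]

\subsection{Moment and coupling estimates}

The first lemma controls the filter even when its prior is wrong.

\begin{Lemma}\label{L:mom}
There is $C_0\ge1$ such that, for all $x\in H$, $\mu\in\Pc_\eta$, $u\in\Uc$ and $s\in\{t_0,2t_0,\dots\}$,
\[
\E^{x,u}\,\Phi(X_s,\pi_s^{\mu,u})^2\le C_0^2\,\Phi(x,\mu).
\]
\end{Lemma}
\Dim
Write $\pi=\pi^{\mu,u}$. The process $(L^{x,u})^2/L^{y,u}$ is an exponential martingale multiplied by $\exp\int_0^\cdot|h(X^{x,u}_r,u_r)-h(X^{y,u}_r,u_r)|^2dr$. Its $\Q$-expectation at time $t_0$ is therefore at most $e^{4\|h\|_\infty^2t_0}$. The Cauchy--Schwarz inequality under $\mu(dy)\otimes\Q$ and \eqref{jensen} give
\[
\E^{x,u}\pi_{t_0}(V)^{1/2}\le e^{2\|h\|_\infty^2t_0}\big(\E^{\mu,u}V(X_{t_0})\big)^{1/2}\le C\mu(V)^{1/8}.
\]
Let $\Theta_n=V(X_{nt_0})^{1/2}+\pi_{nt_0}(V)^{1/2}$. By the restart property and Jensen's inequality, $\E^{x,u}\Theta_{n+1}\le C_1(\E^{x,u}\Theta_n)^{1/2}$ for some $C_1\ge1$. By induction, $\E^{x,u}\Theta_n\le C_1^2\Theta_0^{1/2}$ for $n\ge1$. It remains to note that $\Phi(X_{nt_0},\pi_{nt_0})^2\le2\Theta_n$ and $\Theta_0^{1/2}\le\Phi(x,\mu)$.
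\finedim

Next we couple two systems that have the same observation, and hence the same control.

\begin{Lemma}\label{L:coup}
Let $u\in\Uc$, $s>0$, $r\ge1$ and $\delta=|x-x'|>0$. Under $\P=\P^{x,u}$ there are a process $\hat X$ and a probability density $\Lambda>0$ with the following properties.
\begin{itemize}
\item[(i)] Under $\Lambda\P$, the triple $(\hat X,Y,W^2)$ has on $[0,s]$ the law of $(X,Y,W^2)$ under $\P^{x',u}$.
\item[(ii)] On the event $D=\{\Gamma\le r\}$ we have $|X_t-\hat X_t|\le\Gamma e^{-\kappa t}\delta$ for $t\le s$.
\item[(iii)] On $D$ we have $\Lambda=\exp(m_s-\frac12\langle m\rangle_s)$, where $m$ is a continuous martingale with $m_0=0$ and $\langle m\rangle_s\le Cr^2\delta^2$.
\end{itemize}
If $\delta\le1$ and $r=\delta^{-1/2}$, then $\zeta=1_D\min(1,\Lambda)$ satisfies
\begin{equation}\label{defect}
\E(1-\zeta)=\E(\Lambda-\zeta)\le CV(x)^{1/4}\delta^{2\vartheta}.
\end{equation}
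\end{Lemma}
\Dim
Take $\tilde X$, $\gamma$ and $\Gamma$ from {\bf(A.3)}, applied under $\P$. Let $\tau$ be the first time at which $|X_t-\tilde X_t|>re^{-\kappa t}\delta$. The process $\hat\gamma=\gamma1_{[0,\tau]}$ is bounded. Thus $\hat W^1=W^1+\int_0^\cdot\hat\gamma_t\,dt$ is a Wiener process on $[0,s]$ under an equivalent measure. Let $\hat X$ be the solution of \eqref{state} started at $x'$ and driven by $\hat W^1$. By uniqueness, $\hat X=\tilde X$ up to $\tau$. Since $\tau=\infty$ on $D$, this gives (ii).

Put $k_t=h(X_t,u_t)-h(\hat X_t,u_t)$, which is bounded. Let $\Lambda$ be the stochastic exponential at time $s$ of
\[
-\int_0^\cdot\langle\hat\gamma_t,dW^1_t\rangle-\int_0^\cdot k_t\cdot dB_t .
\]
Under $\Lambda\P$ the processes $\hat W^1$, $W^2$ and $Y-\int_0^\cdot h(\hat X_t,u_t)dt$ are independent Wiener processes. Removing the drift of $Y$ by Girsanov's theorem brings us back to the reference model started at $x'$, which proves (i). For (iii), let $m$ be the above martingale stopped at $\tau$. Its integrands are bounded by $Cre^{-\kappa t}\delta$.

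Finally, if $\delta\le1$ and $r=\delta^{-1/2}$, then
\[
\E(1-\zeta)\le\P(\Gamma>r)+\E\big|e^{m_s-\langle m\rangle_s/2}-1\big|\le C_*V(x)^{1/4}\delta^{2\vartheta}+C\delta^{1/2}.
\]
This is \eqref{defect}, since $2\vartheta\le1/2$.
\finedim

\begin{Lemma}\label{L:path}
Let $g(X)$ be a functional of the paths of $X$, $Y$, $W^2$ on $[0,s]$, where $s\ge0$ is arbitrary. Suppose that $|g|\le b$. Suppose also that, for a common path of $(Y,W^2)$,
\[
|g(X)-g(X')|\le b\sup_{t\le s}e^{\kappa t}|X_t-X'_t| .
\]
Then $|\E^{x,u}g-\E^{x',u}g|\le C\,b\,V(x)^{1/4}d(x,x')$.
\end{Lemma}
\Dim
We may assume $s>0$ and $0<\delta\le1$. With $\zeta$ as in Lemma \ref{L:coup},
\begin{equation}\label{split}
\E^{x,u}g-\E^{x',u}g=\E\big[\zeta\,(g(X)-g(\hat X))\big]+\E\big[(1-\zeta)g(X)\big]-\E\big[(\Lambda-\zeta)g(\hat X)\big].
\end{equation}
The first term is at most $2b\,\E(\Gamma\delta)^\vartheta$ in absolute value. The other two are bounded by \eqref{defect}.
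\finedim

\subsection{A Harnack inequality with small defect}

For $\psi:H\to\R$ and $\mu\in\Pc_\eta$ define
\[
|\psi|_\mu=\sup_x\frac{|\psi(x)|}{\Phi(x,\mu)},\qquad
[\psi]_\mu=\sup_{x\ne x'}\frac{|\psi(x)-\psi(x')|}{d(x,x')\big(\Phi(x,\mu)+\Phi(x',\mu)\big)}.
\]
Fix $\mu\in\Pc_\eta$, $u\in\Uc$ and $s\in\{t_0,2t_0,\dots\}$, and write $\pi_s=\pi_s^{\mu,u}$. An \emph{observable function} is a ${\cal B}(H)\otimes\Oc_s$-measurable random function $f$ on $H$. For such $f$ set
\[
|f|_*={\rm ess\,sup}\,|f|_{\pi_s},\qquad[f]_*={\rm ess\,sup}\,[f]_{\pi_s},\qquad T_sf(x)=\E^{x,u}f(X_s).
\]

\begin{Lemma}\label{L:T}
The following hold for every observable $f$ with $|f|_*+[f]_*<\infty$. The constants do not depend on $s$, $u$, $\mu$ or $f$.
\begin{itemize}
\item[(i)] $|T_sf(x)|\le C_0|f|_*\,\Phi(x,\mu)^{1/2}$.
\item[(ii)] $[T_sf]_\mu\le C_2\big(|f|_*+e^{-\kappa\vartheta s}[f]_*\big)$.
\item[(iii)] For all $R\ge1$ and $\varepsilon>0$ there is $N=N(R,\varepsilon)\ge1$ such that, whenever $|x|$, $|x'|$ and $M(\mu)$ are at most $R$,
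\[
T_sf(x)\le N\,T_s(f^+)(x')+\varepsilon|f|_*+Ne^{-\kappa\vartheta s}[f]_* .
\]
\end{itemize}
\end{Lemma}
\Dim
Item (i) follows from Lemma \ref{L:mom}. For the other two we use Lemma \ref{L:coup}. Write $\Phi_s=\Phi(X_s,\pi_s)$ and $\hat\Phi_s=\Phi(\hat X_s,\pi_s)$. Since $\pi_s$ is a functional of $(Y,W^2)$, Lemma \ref{L:mom} gives
\begin{equation}\label{two}
\E\,\Phi_s^2\le C_0^2\,\Phi(x,\mu),\qquad\E\,\Lambda\hat\Phi_s^2\le C_0^2\,\Phi(x',\mu).
\end{equation}

\smallskip\noindent\emph{Proof of (ii).} If $\delta>1$, use (i). Otherwise apply \eqref{split} to $g=f(X_s)$. By the Cauchy--Schwarz inequality, \eqref{defect} and \eqref{two}, the last two terms in \eqref{split} are bounded by
\[
C|f|_*\,\delta^\vartheta\,V(x)^{1/8}\big(\Phi(x,\mu)^{1/2}+\Phi(x',\mu)^{1/2}\big).
\]
Since $\zeta^2\le\min(1,\Lambda)$, the first term is bounded by
\[
[f]_*(e^{-\kappa s}\delta)^\vartheta\,\E\big[\Gamma^\vartheta\zeta(\Phi_s+\hat\Phi_s)\big]
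\le C[f]_*e^{-\kappa\vartheta s}\delta^\vartheta V(x)^{1/8}\big(\Phi(x,\mu)^{1/2}+\Phi(x',\mu)^{1/2}\big).
\]
As $V(x)^{1/8}\le\Phi(x,\mu)^{1/2}$, item (ii) follows.

\smallskip\noindent\emph{Proof of (iii).} The case $x=x'$ is trivial. Otherwise let $r\ge1$, $N_1>1$ and $D'=D\cap\{\Lambda\ge1/N_1\}$. We have $\delta\le2R$. By \eqref{jensen}, and by Markov's inequality applied to $|m_s-\frac12\langle m\rangle_s|$,
\[
\P\big((D')^c\big)\le C_R\big(r^{-4\vartheta}+r^2/\log N_1\big).
\]
Choose first $r$ and then $N_1$, depending only on $R$ and $\varepsilon$, so that \eqref{two} gives $\E[\Phi_s1_{(D')^c}]\le\varepsilon$. The contribution of $(D')^c$ to $T_sf(x)$ is then at most $\varepsilon|f|_*$. On $D'$ we have $1\le N_1\Lambda$, so
\[
f(X_s)\le N_1\Lambda f^+(\hat X_s)+[f]_*(2Rre^{-\kappa s})^\vartheta\big(\Phi_s+N_1\Lambda\hat\Phi_s\big).
\]
Take expectations and use \eqref{two}.
\finedim

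\begin{Proposition}\label{P:contr}
There are $s\in\{t_0,2t_0,\dots\}$, $b,b'\in(0,1/2]$ and $\rho\in(0,1)$ such that the norms
\[
\|\psi\|_\mu=\max\Big\{\sup_x\frac{|\psi(x)|}{1+b\,\Phi(x,\mu)},\ b'[\psi]_\mu\Big\}
\]
have the following property. For all $\mu\in\Pc_\eta$, $u\in\Uc$ and every observable $f$ with $\mu(T_sf)=0$,
\[
\|T_sf\|_\mu\le\rho\ {\rm ess\,sup}\,\|f\|_{\pi_s}.
\]
\end{Proposition}
\Dim
Normalize the essential supremum to one. Then $|f|\le1+b\,\Phi(\cdot,\pi_s)$, $|f|_*\le1$ and $[f]_*\le1/b'$. We choose $b'$, then $b$, and finally $s$.

\smallskip\noindent{\bf Step 1.} Take $b'=\min\{1/2,1/(4C_2)\}$. By Lemma \ref{L:T}(ii), $b'[T_sf]_\mu\le1/2$ for all large $s$.

\smallskip\noindent{\bf Step 2.} Let $R_0=4C_0^2$ and suppose that $\Phi(x,\mu)\ge R_0$. By Lemma \ref{L:mom},
\[
\frac{|T_sf(x)|}{1+b\,\Phi(x,\mu)}\le\frac{1+b\,\Phi(x,\mu)/2}{1+b\,\Phi(x,\mu)}\le\frac{1+bR_0/2}{1+bR_0}<1 .
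\]

\smallskip\noindent{\bf Step 3.} Suppose that $\Phi(x,\mu)\le R_0$, and let $\varphi=1-f$. Then
\[
|\varphi|_*\le2,\qquad\varphi^-\le b\,\Phi(\cdot,\pi_s),\qquad\mu(T_s\varphi)=1 .
\]
Since $\mu(V)\le R_0^4$, there is $R\ge R_0$, depending only on $R_0$ and $\eta$, such that $|x|\le R$ and
\[
\int_{|y|>R}2C_0\,\Phi(y,\mu)\,\mu(dy)\le\frac14 .
\]
By Lemma \ref{L:T}(i), the integral of $T_s\varphi$ over $\{|y|\le R\}$ is at least $3/4$. Let $N=N(R,1/8)$. Apply Lemma \ref{L:T}(iii) to the pair $(y,x)$ and integrate in $y$. The right-hand side is nonnegative and does not depend on $y$, so
\[
\frac34\le N\,T_s(\varphi^+)(x)+\frac14+\frac{Ne^{-\kappa\vartheta s}}{b'} .
\]
Choose $b$ so that $bC_0R_0^{1/2}\le1/(8N)$, which gives $T_s(\varphi^-)(x)\le1/(8N)$. Then choose $s$ so large that Step 1 applies and $e^{-\kappa\vartheta s}/b'\le1/(8N)$. We obtain $T_s\varphi(x)\ge1/(4N)$, that is, $T_sf(x)\le1-1/(4N)$. The same bound holds for $-f$.
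\finedim

From now on $s$ denotes the time given by Proposition \ref{P:contr}. The norm $\|\cdot\|_\mu$ is equivalent to $|\cdot|_\mu+[\,\cdot\,]_\mu$, uniformly in $\mu$.

\subsection{Exponential stability of the filter}

\begin{Theorem}\label{T:filter}
For each $\eta\in(0,\eta_0]$ there are $C,c>0$ such that, for all $\mu,\mu'\in\Pc_\eta$, $u\in\Uc$ and $t\ge0$,
\[
\E^{\mu',u}\,\Wc\big(\pi_t^{\mu',u},\pi_t^{\mu,u}\big)\le Ce^{-ct}\big(M(\mu)+M(\mu')\big).
\]
\end{Theorem}
\Dim
Let $\varphi$ be an $\Oc_t$-measurable choice from the countable family in \eqref{dual}. Put $f=\varphi-\pi_t^{\mu,u}(\varphi)$, so that $|f|\le1$. Write $t=ns+t'$ with $0\le t'<s$. For $k\le n$, let $f_k(x)$ be the expectation of $f(X_t)$ when the path of $(Y,W^2)$ is frozen up to time $ks$ and the state is restarted from $x$ at that time.

Lemma \ref{L:path} gives $\|f_n\|_{\pi_{ns}^{\mu,u}}\le C$. By the restart property, $f_k=T_sf_{k+1}$ for the shifted control. Moreover
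\[
\pi_{ks}^{\mu,u}(f_k)=\E^{\mu,u}[f(X_t)\,|\,\Oc_{ks}]=0 .
\]
We may therefore apply Proposition \ref{P:contr} $n$ times, the $k$-th block having prior $\pi_{ks}^{\mu,u}$. This gives $\|f_0\|_\mu\le C\rho^n$, whence
\[
\E^{\mu',u}\big[\pi_t^{\mu',u}(\varphi)-\pi_t^{\mu,u}(\varphi)\big]=\mu'(f_0)\le C\rho^n\big(M(\mu)+M(\mu')\big).
\]
Choose $\varphi$ so that it attains the supremum in \eqref{dual} up to an arbitrarily small error.
\finedim

\section{Asymptotic behavior of the infinite horizon problem}\label{S:disc}

\subsection{An estimate uniform in the discount}

\begin{Lemma}\label{L:DPP}
For each $\beta>0$ there are strict controls $u^k$, $k\in\N$, such that $v^\beta(\mu)=\inf_k\mu(J^\beta(\cdot,u^k))$ for every $\mu$. The same holds for each $v_T$. Moreover, for every $t>0$,
\begin{equation}\label{DPP}
v^\beta(\mu)=\inf_{u\in\Uc}\E^{\mu,u}\Big[\int_0^te^{-\beta r}\ell(X_r,u_r)\,dr+e^{-\beta t}v^\beta(\pi_t^{\mu,u})\Big].
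\end{equation}
\end{Lemma}
\Dim
Apply Lemma \ref{L:path} to the cost on a finite horizon and let the horizon diverge. This gives
\begin{equation}\label{apriori}
|J^\beta(x,u)-J^\beta(x',u)|\le C(1+1/\beta)\,V(x)^{1/4}d(x,x').
\end{equation}
The functions $J^\beta(\cdot,u)$, with $u$ strict, are thus uniformly bounded and equicontinuous. They have a countable subfamily which is sequentially dense for pointwise convergence, and dominated convergence gives the first claim. The proof for $v_T$ is the same.

By the restart property, $\mu(J^\beta(\cdot,u))$ is at least the expectation in \eqref{DPP}. Conversely, follow $u$ until time $t$ and then use the first $u^k$ that is $\varepsilon$-optimal for $\pi_t^{\mu,u}$. This choice is measurable, and \eqref{DPP} follows.
\finedim

\begin{Theorem}\label{T:holder}
For each $\eta\in(0,\eta_0]$ there are $C,\vartheta>0$ such that, for all $\beta>0$ and $\mu,\mu'\in\Pc_\eta$,
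\begin{align}
|v^\beta(\mu)-v^\beta(\mu')|&\le C\big(M(\mu)+M(\mu')\big)\Wc(\mu,\mu')^\vartheta,\label{holder}\\
v^\beta(\mu)-v^\beta(\delta_0)&\ge-C-\mu(|\cdot|).\label{lower}
\end{align}
\end{Theorem}
\Dim
Fix $\beta$ and $\varepsilon\in(0,1]$. No constant below depends on them. Define
\[
c_\beta=\inf_x\big(v^\beta(\delta_x)+|x|\big),\qquad S=\sup_{\mu\in\Pc_\eta}\frac{(v^\beta(\mu)-c_\beta)^+}{M(\mu)} .
\]
Then $|c_\beta|\le\|\ell\|_\infty/\beta$ and $S<\infty$. For every control $u$,
\begin{equation}\label{pos}
J^\beta(x,u)\ge c_\beta-|x|,\qquad\text{hence}\qquad v^\beta(\mu)\ge c_\beta-\mu(|\cdot|).
\end{equation}
The main point is to bound $S$ independently of $\beta$.

\smallskip\noindent{\bf Step 1. A nearly minimizing state.} Choose $x_*$ with $v^\beta(\delta_{x_*})+|x_*|\le c_\beta+1$. By {\bf(A.2)} and Jensen's inequality, $\E^{x,u}|X_{t_0}|\le C+|x|/2$. Hence \eqref{DPP} and \eqref{pos} give
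\[
v^\beta(\delta_{x_*})\ge c_\beta-2t_0\|\ell\|_\infty-C-|x_*|/2 .
\]
It follows that $|x_*|\le C$.

\smallskip\noindent{\bf Step 2. A strategy that is nearly optimal for every prior.} Let $k(\mu)$ be the first index such that $u^k$ is $\varepsilon(1-e^{-\beta s})$-optimal for $\mu$. Define a strict control $u^\mu$ as follows. At each time $ns$, compute the filter $\pi_{ns}$ from the prior $\mu$, and use $u^{k(\pi_{ns})}$, shifted in time, on $[ns,(n+1)s)$. Put
\[
j(x,\mu)=J^\beta(x,u^\mu),\qquad\bar\jmath(\mu)=\mu(j(\cdot,\mu)).
\]
For the control $u^\mu$ and $t=s$, the expectation in \eqref{DPP} is at most $v^\beta(\mu)+\varepsilon(1-e^{-\beta s})$. Iterating this inequality gives $\bar\jmath(\mu)\le v^\beta(\mu)+\varepsilon$. Together with \eqref{pos}, this yields
\begin{equation}\label{jbar}
|\bar\jmath(\mu)-c_\beta|\le C(1+S)M(\mu).
\end{equation}
By the restart property, for $t\in\{s,2s,\dots\}$ and $\pi=\pi^{\mu,u^\mu}$,
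\begin{equation}\label{rec}
j(x,\mu)=\E^{x,u^\mu}\Big[\int_0^te^{-\beta r}\ell(X_r,u^\mu_r)\,dr+e^{-\beta t}j(X_t,\pi_t)\Big].
\end{equation}

\smallskip\noindent{\bf Step 3. The cost of this strategy from an arbitrary state.} We claim that, for all $\mu\in\Pc_\eta$,
\begin{equation}\label{jnorm}
|j(\cdot,\mu)-c_\beta|_\mu+[j(\cdot,\mu)]_\mu\le C_3(1+S).
\end{equation}
Let $\psi(\cdot,\mu)=j(\cdot,\mu)-\bar\jmath(\mu)$ and ${\cal N}=\sup_\mu\|\psi(\cdot,\mu)\|_\mu$. By \eqref{apriori}, ${\cal N}$ is finite. Take $t=s$ in \eqref{rec}, and set $f=\psi(\cdot,\pi_s)$ and
\[
\chi(x)=\E^{x,u^\mu}\Big[\int_0^se^{-\beta r}\ell(X_r,u_r^\mu)\,dr+e^{-\beta s}\big(\bar\jmath(\pi_s)-c_\beta\big)\Big].
\]
Since $\pi_s(f)=0$, we have $\mu(T_sf)=0$. Therefore
\[
\psi(\cdot,\mu)=e^{-\beta s}T_sf+\chi-\mu(\chi).
\]
Apply Lemma \ref{L:path} to the integral in $\chi$. Apply Lemma \ref{L:T}(i)--(ii) and \eqref{jbar} to the observable function $\bar\jmath(\pi_s)-c_\beta$, which does not depend on the state. We get $\|\chi\|_\mu\le C(1+S)$, and consequently $|\mu(\chi)|\le C(1+S)M(\mu)$. Proposition \ref{P:contr} now gives
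\[
{\cal N}\le\rho\,{\cal N}+C(1+S).
\]
With \eqref{jbar}, this proves \eqref{jnorm}.

\smallskip\noindent{\bf Step 4. The bound on $S$.} Take $\mu_*=\delta_{x_*}$, with the control $u^{\mu_*}$ and the corresponding filter $\pi$. For $t\in\{s,2s,\dots\}$ let
\[
f_t=e^{-\beta t}\big(j(\cdot,\pi_t)-c_\beta\big).
\]
By \eqref{jnorm}, both $|f_t|_*$ and $[f_t]_*$ are at most $C_3(1+S)$. By \eqref{rec},
\begin{equation}\label{cmp}
\big|j(x,\mu_*)-c_\beta-T_tf_t(x)\big|\le2t\|\ell\|_\infty .
\end{equation}
We show that
\begin{equation}\label{half}
j(x,\mu_*)-c_\beta\le C+\tfrac12(1+S)V(x)^{1/4}\qquad\text{for all }x\in H.
\end{equation}
By Step 1 we can fix $R\ge\max\{1,|x_*|,M(\mu_*)\}$, independent of $\beta$, such that
\[
C_0C_3\,\Phi(x,\mu_*)^{1/2}\le\tfrac12V(x)^{1/4}\qquad\text{for }|x|>R .
\]
For such $x$, \eqref{half} follows from \eqref{cmp} with $t=s$ and Lemma \ref{L:T}(i).

For $|x|\le R$, let $N=N(R,1/(4C_3))$ and fix $t$ such that $Ne^{-\kappa\vartheta t}\le1/(4C_3)$. By Lemma \ref{L:T}(iii),
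\[
T_tf_t(x)\le N\,T_t(f_t^+)(x_*)+\tfrac12(1+S).
\]
Now $j(x_*,\mu_*)\le c_\beta+2$, and $f_t^-(y)\le|y|$ by \eqref{pos}. Hence \eqref{cmp} gives
\[
T_t(f_t^+)(x_*)\le2+2t\|\ell\|_\infty+\E^{x_*,u^{\mu_*}}|X_t|\le C .
\]
This bound does not involve $S$, so \eqref{half} holds for $|x|\le R$ as well.

The control $u^{\mu_*}$ may be used with any prior $\mu$. Integrating \eqref{half} with respect to $\mu$ gives $S\le C+\frac12(1+S)$. Thus $S\le C$.

\smallskip\noindent{\bf Conclusion.} Since $v^\beta(\delta_0)\le c_\beta+S$, \eqref{lower} follows from \eqref{pos}. Let $\Pi$ be a coupling of $\mu$ and $\mu'$ that is optimal for $\Wc$. Using $u^\mu$ with the prior $\mu'$, and then \eqref{jnorm}, we obtain
\begin{align*}
v^\beta(\mu')-v^\beta(\mu)&\le\varepsilon+\int\big(j(x',\mu)-j(x,\mu)\big)\,d\Pi\\
&\le\varepsilon+C\big(M(\mu)+M(\mu')\big)\Big(\int d(x,x')^2\,d\Pi\Big)^{1/2}.
\end{align*}
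The last integral is at most $\Wc(\mu,\mu')^{2\vartheta}$. Let $\varepsilon\to0$ and exchange $\mu$ and $\mu'$.
\finedim

\subsection{The ergodic dynamic programming equation}

By {\bf(A.2)}, with $\eta'=\eta/C_*$,
\begin{equation}\label{allt}
\E^{\mu,u}M_{\eta'}(\pi_t^{\mu,u})^4\le C_*M_\eta(\mu)^4\qquad\text{for all }t\ge0 .
\end{equation}
For $t\ge t_0$ one may take $\eta'=\eta$. In particular the filter stays in $\Pc$.

\begin{Theorem}\label{T:DP}
There are $\beta_k\downarrow0$, $\lambda\in\R$ and $w:\Pc\to\R$ such that
\[
v^{\beta_k}(\mu)-v^{\beta_k}(\delta_0)\to w(\mu),\qquad\beta_kv^{\beta_k}(\mu)\to\lambda\qquad\text{for all }\mu\in\Pc .
\]
The function $w$ satisfies \eqref{holder}, \eqref{lower} and $|w|\le CM_\eta$ on each $\Pc_\eta$, $\eta\le\eta_0$. For all $\mu\in\Pc$ and $t>0$,
\begin{equation}\label{EDP}
w(\mu)=\inf_{u\in\Uc}\E^{\mu,u}\Big[\int_0^t\big(\ell(X_r,u_r)-\lambda\big)dr+w(\pi_t^{\mu,u})\Big].
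\end{equation}
\end{Theorem}
\Dim
Let $w^\beta=v^\beta-v^\beta(\delta_0)$. By Theorem \ref{T:holder}, these functions are uniformly bounded and equicontinuous on each of the separable sets $\{M_{\eta_0/n}\le n\}$, which exhaust $\Pc$. Also $|\beta v^\beta(\delta_0)|\le\|\ell\|_\infty$. A diagonal argument gives the two limits and the bounds on $w$. By \eqref{DPP},
\[
w^\beta(\mu)=\inf_{u\in\Uc}\E^{\mu,u}\Big[\int_0^te^{-\beta r}\big(\ell(X_r,u_r)-\beta v^\beta(\delta_0)\big)dr+e^{-\beta t}w^\beta(\pi_t^{\mu,u})\Big].
\]
It therefore suffices to show that $\sup_u\E^{\mu,u}|w^{\beta_k}-w|(\pi_t^{\mu,u})\to0$.

Given $\varepsilon>0$, {\bf(A.4)} provides compact sets $H_i\subset H$ such that $\P^{\mu,u}(X_t\notin H_i)\le4^{-i}\varepsilon$ for all $u$ and all $i\ge1$. The set
\[
{\cal K}=\big\{\pi:\ M_{\eta'}(\pi)\le R,\ \ \pi(H_i^c)\le2^{-i}\text{ for all }i\ge1\big\}
\]
is compact, so $w^{\beta_k}\to w$ uniformly on it. By Markov's inequality and \eqref{allt}, for large $R$ we have $\P^{\mu,u}(\pi_t^{\mu,u}\notin{\cal K})\le2\varepsilon$ for all $u$. By H\"older's inequality and \eqref{allt}, this event contributes at most $CM_\eta(\mu)\varepsilon^{3/4}$.
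\finedim

\section{The randomized problem and the ergodic BSDE}\label{S:BSDE}

As in \cite{CGT}, let $\Sigma:U\to U$ be an injective trace class operator with dense range, and replace the control by the process
\[
I_t=a+\Sigma W^2_t,\qquad a\in U .
\]
Fix $\mu\in\Pc$ and $T>0$. Write $\P=\P^{\mu,I}$ and $\pi_t=\pi_t^{\mu,I}$, so that the pair $(\pi,I)$ is uncontrolled. Set
\[
\bar\ell_t=\pi_t\big(\ell(\cdot,I_t)\big),\qquad\bar B_t=Y_t-\int_0^t\pi_r\big(h(\cdot,I_r)\big)dr .
\]
Under $\P$, the pair $(\bar B,W^2)$ is an $(\Oc_t)$-Wiener process. It has the martingale representation property, which it inherits from $(Y,W^2)$ under $\Q$. Consider
\begin{equation}\label{BSDE}
\Yc_t=w(\pi_T)+\int_t^T(\bar\ell_r-\lambda)\,dr-(K_T-K_t)-\int_t^TZ_r\cdot d\bar B_r,\qquad0\le t\le T .
\end{equation}
The constraint is that there is no stochastic integral with respect to $W^2$.

\begin{Definition}
A solution of \eqref{BSDE} is an $(\Oc_t)$-adapted triple $(\Yc,Z,K)$ satisfying \eqref{BSDE}, where $Z$ is predictable and square integrable, and $K$ is predictable, right-continuous and nondecreasing, with $K_0=0$ and $\E K_T^2<\infty$.
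\end{Definition}

\begin{Theorem}\label{T:BSDE}
For every $T>0$, equation \eqref{BSDE} has a solution with $\Yc_t=w(\pi_t)$ a.s. for each $t$. It is maximal: every solution $(\Yc',Z',K')$ satisfies $\Yc'_t\le w(\pi_t)$ a.s. for each $t$.
\end{Theorem}
\Dim
{\bf Step 1. Change of measure.} Call a $U$-valued process $\alpha$ \emph{simple} if it is bounded, $(\Oc_t)$-predictable and constant on the intervals of a deterministic partition. Let $\P^\alpha$ have density ${\cal E}(\int\langle\alpha,dW^2\rangle)_T$ with respect to $\P$, where ${\cal E}$ is the stochastic exponential, and put $\tilde W^2=W^2-\int_0^\cdot\alpha_r\,dr$.

By induction over the partition, $(Y,\tilde W^2)$ generates $(\Oc_t)$. The density is $\Oc_T$-measurable, so the formula defining the filter is unchanged. Hence $\P^\alpha$ is the law of the system under the admissible control
\begin{equation}\label{rand}
a+\int_0^t\Sigma\alpha_r\,dr+\Sigma\tilde W^2_t .
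\end{equation}
By the same induction, every control of this form with $\alpha$ simple is obtained in this way.

\smallskip\noindent{\bf Step 2. Continuity.} The restriction of $w$ to $\{M_{\eta'}\le R\}$ extends to a weakly continuous function $w_R$ on all probabilities, with $|w_R|\le CR$. By \eqref{allt},
\[
\E^{\mu,u}|w-w_R|(\pi_t^{\mu,u})\le C_\mu R^{-3}
\]
uniformly in $t$ and $u$. The formula defining the filter shows that $\pi_t^{\mu,u}$ is continuous in $t$, in $\Q$-probability. By {\bf(A.4)} and {\bf(A.5)}, both $\pi_t^{\mu,u}$ and $L_t^{x,u}$ are also continuous in $u$, for convergence in measure. Since $L_t^{x,u}$ is bounded in $L^2(\Q)$, the expectation in \eqref{EDP} is continuous in $t$ and in $u$.

\smallskip\noindent{\bf Step 3. Existence.} By \eqref{EDP}, Step 1 and the restart property,
\[
{\cal S}_t=w(\pi_t)+\int_0^t(\bar\ell_r-\lambda)\,dr
\]
is a submartingale under each $\P^\alpha$. By Step 2 it has a right-continuous modification. It is bounded above by $\E[{\cal S}_T|\Oc_t]$. By \eqref{lower}, it is bounded below by $-C_T-\E[\sup_{r\le T}|X_r|\,|\,\Oc_t]$. Thus $\sup_{t\le T}|{\cal S}_t|\in L^2(\P)$. The Doob--Meyer decomposition and martingale representation give
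\[
{\cal S}_t={\cal S}_0+K_t+\int_0^tZ_r\cdot d\bar B_r+\int_0^t\langle Z^2_r,dW^2_r\rangle,
\]
with square integrable terms. Under $\P^\alpha$, for a constant $\alpha\in U$, the predictable part of ${\cal S}$ is $K+\int_0^\cdot\langle Z^2_r,\alpha\rangle dr$, which must be nondecreasing. The density of the absolutely continuous part of $K$ is therefore at least $-\langle Z^2,\alpha\rangle$ for all $\alpha$ in a countable dense subset of $U$. This forces $Z^2=0$, and \eqref{BSDE} holds.

\smallskip\noindent{\bf Step 4. Maximality.} Under $\P^\alpha$ the process $\bar B$ is still a Wiener process, and $\int Z'\cdot d\bar B$ is a martingale. Hence
\[
\Yc'_0\le\E^\alpha\Big[\int_0^T(\bar\ell_r-\lambda)\,dr+w(\pi_T)\Big].
\]
Controls of the form \eqref{rand} with bounded $\alpha$ are dense among the square integrable progressively measurable processes \cite[Proposition 3.2, Step 4 of the proof]{CGT}. Approximating $\alpha$ in $L^2$, the same is true with simple $\alpha$. By truncation, they are dense in $\Uc$ for convergence in measure. By Step 2 and \eqref{EDP}, the infimum of the right-hand side over simple $\alpha$ is $w(\mu)$. For $t>0$, freeze the past up to time $t$ and apply this argument with the initial data $(\pi_t,I_t)$.
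\finedim

\section{Long-time asymptotics and the ergodic control problem}\label{S:erg}

\begin{Theorem}\label{T:erg}
Let $\eta\in(0,\eta_0]$ and $\mu\in\Pc_\eta$.
\begin{itemize}
\item[(i)] $|v_T(\mu)-\lambda T|\le CM_\eta(\mu)$ for all $T>0$. In particular $\lambda$ is unique, and $\beta v^\beta(\mu)\to\lambda$ as $\beta\downarrow0$.
\item[(ii)] There is a strict control $\hat u$ such that
\[
\lambda=\lim_{T\to\infty}\frac1T\,\E^{\mu,\hat u}\int_0^T\ell(X_t,\hat u_t)\,dt=\inf_{u\in\Uc}\liminf_{T\to\infty}\frac1T\,\E^{\mu,u}\int_0^T\ell(X_t,u_t)\,dt .
\]
\end{itemize}
\end{Theorem}
\Dim
\emph{Proof of (i).} The bound is trivial for $T\le t_0$. For $T\ge t_0$, \eqref{EDP} and \eqref{allt} give
\[
|v_T(\mu)-\lambda T-w(\mu)|\le\sup_u\E^{\mu,u}|w(\pi_T^{\mu,u})|\le CM_\eta(\mu).
\]
The proof of Theorem \ref{T:DP} applies along any sequence of vanishing discounts. Every limit point of $\beta v^\beta(\mu)$ thus equals $\lim_Tv_T(\mu)/T$.

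\smallskip\noindent\emph{Proof of (ii).} By (i), the lower limit is at least $\lambda$ for every control. Divide time into consecutive blocks of lengths $t_0,2t_0,3t_0,\dots$ On the $n$-th block use the first control from Lemma \ref{L:DPP} that is $1$-optimal for $v_{nt_0}$ at the current value of the filter. By (i) and \eqref{allt}, the expected cost of this block is at most $\lambda nt_0+CM_\eta(\mu)$. Up to time $T$ there are $O(\sqrt T)$ blocks, and the last one has length $O(\sqrt T)$. The total expected cost is therefore at most $\lambda T+O(\sqrt T)$.
\finedim

\begin{Remark}{\rm
The boundedness of $h$ is used in Lemma \ref{L:mom}, so linear observations are not covered. Assumption {\bf(A.3)} asks that the noise can stabilize all unstable directions by feedback, and we do not treat the hypoelliptic regime of \cite{HM}. We make no claim about the uniqueness of $w$.}
\end{Remark}

\begin{Example}{\rm
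Let $A$ be dissipative and generate an analytic semigroup, with $D((I-A)^\theta)$ compactly embedded in $H$. Let $G$ be a constant bounded operator with $|e^{tA}G|_{HS}\le Ct^{-\theta'}$ on $(0,1)$, where $\theta>0$, $\theta'\ge0$ and $\theta+\theta'<1/2$. Let $F$ be continuous, and Lipschitz and of linear growth in $x$ uniformly in the control. Suppose that, for some bounded operator $Q:H\to\Xi$, all $x\in H$, $y\in D(A)$ and $a\in U$,
\begin{align*}
\langle Ay+F(y,a),y\rangle&\le C-\kappa|y|^2,\\
\langle(A-GQ)y+F(x+y,a)-F(x,a),y\rangle&\le-\kappa|y|^2 .
\end{align*}
The equations of \cite{CGT} correspond to $Q=0$, with arbitrarily degenerate noise.

Assumption {\bf(A.1)} is classical. Assumption {\bf(A.4)} follows as in \cite[Proposition 3.1 and Step 1 of the proof of Proposition 3.2]{CGT}. Taking $\gamma=Q(X-\tilde X)$ gives {\bf(A.3)} with $\Gamma=1$. For {\bf(A.2)}, let $O_t=\int_0^te^{(t-r)(A-I)}G\,dW^1_r$, a Gaussian process with $\sup_t\E|O_t|^2<\infty$. The energy inequality for $X-O$ gives
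\[
|X_t-O_t|^2\le e^{-\kappa t}|x|^2+C\int_0^te^{-\kappa(t-r)}(1+|O_r|^2)\,dr,
\]
and we conclude by Jensen's inequality and Fernique's theorem.

A case which need not be dissipative is the heat equation on $(0,1)$ with Dirichlet conditions and a bounded controlled reaction term with Lipschitz constant $L$. It suffices that the range of $G$ contain the first $n$ modes, where $(n+1)^2\pi^2>L$. One takes $GQ=(n+1)^2\pi^2P_n$, with $P_n$ the projection on those modes.}
\end{Example}

\begin{Example}{\rm
Let $H$ be the space of divergence free, mean zero, square integrable vector fields on the torus $[0,2\pi]^2$. Consider the controlled Navier--Stokes equations
\[
dX_t=\big(\nu\Delta X_t-{\cal B}(X_t,X_t)+f(u_t)\big)dt+G\,dW^1_t ,
\]
where $f:U\to H$ is bounded and continuous, and the range of $G$ is spanned by finitely many Fourier modes. Write $\|x\|=|\nabla x|$. Let $1=\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\Delta$ on $H$, and let $P_n$ be the projection on the first $n$ eigenvectors. Let $c_1$ be such that $|\langle{\cal B}(y,x),y\rangle|\le c_1|y|\,\|y\|\,\|x\|$, and put $c_0=|G|_{HS}^2+2\sup|f|^2/\nu$. We assume that the range of $G$ contains $P_nH$, where
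\[
\nu^3\lambda_{n+1}>c_1^2c_0 .
\]
Well-posedness as in {\bf(A.1)} is standard, see \cite{KS}. By It\^o's formula,
\[
d|X_t|^2+\tfrac32\nu\|X_t\|^2dt\le c_0\,dt+dm_t,\qquad d\langle m\rangle_t\le4|G|_{HS}^2\|X_t\|^2dt .
\]
Set $\eta_0=\nu/(4|G|^2_{HS})$. Multiplying by $e^{\nu t}$ and using the exponential supermartingale gives
\[
\E e^{\eta_0|X_t|^2}\le\exp\big(\eta_0e^{-\nu t}|x|^2+\eta_0c_0/\nu\big),
\]
which is {\bf(A.2)}. Moreover $\nu\int_0^t\|X_r\|^2dr\le|x|^2+c_0t+\Theta$, where $\Theta=\sup_t(m_t-\frac{\eta_0}2\langle m\rangle_t)$ satisfies $\P(\Theta>r)\le e^{-\eta_0r}$.

Choose $\gamma$ linear in $X-\tilde X$ with $G\gamma=\nu\lambda_{n+1}P_n(X-\tilde X)$, as in \cite{GMR}. Then
\[
\frac d{dt}|X_t-\tilde X_t|^2\le\Big(-\nu\lambda_{n+1}+\frac{c_1^2}\nu\|X_t\|^2\Big)|X_t-\tilde X_t|^2 .
\]
For $2\kappa\le\nu\lambda_{n+1}-c_1^2c_0/\nu^2$ we obtain $\Gamma^2\le\exp(c_1^2(|x|^2+\Theta)/\nu^2)$. This gives {\bf(A.3)} for small $q$.

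The same difference estimate, without $\gamma$ and with two forcing terms, gives continuity in the control. The enstrophy balance yields $t\,\E\|X_t\|^2\le\E\int_0^t\|X_r\|^2dr+Ct^2$, and hence tightness. So {\bf(A.4)} holds, and all the theorems above apply for any $h$ and $\ell$ satisfying {\bf(A.5)}. For $f=0$, Theorem \ref{T:filter} gives an exponential rate of filter stability for the uncontrolled equations with bounded observation function.}
\end{Example}

\begin{thebibliography}{99}
\bibitem{ABG} A. Arapostathis, V. S. Borkar, M. K. Ghosh. \emph{Ergodic Control of Diffusion Processes}. Cambridge University Press, 2012.
\bibitem{AZ} R. Atar, O. Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 1997.
\bibitem{BC} A. Bain, D. Crisan. \emph{Fundamentals of Stochastic Filtering}. Springer, 2009.
\bibitem{BCFP} E. Bandini, A. Cosso, M. Fuhrman, H. Pham. Backward SDEs for optimal control of partially observed path-dependent stochastic systems: a control randomization approach. \emph{Ann. Appl. Probab.} 28, 2018.
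\bibitem{BhBo} A. G. Bhatt, V. S. Borkar. Occupation measures for controlled Markov processes: characterization and optimality. \emph{Ann. Probab.} 24, 1996.
\bibitem{B1} V. S. Borkar. The value function in ergodic control of diffusion processes with partial observations. \emph{Stochastics Stochastics Rep.} 67, 1999.
\bibitem{B2} V. S. Borkar. The value function in ergodic control of diffusion processes with partial observations II. \emph{Appl. Math. (Warsaw)} 27, 2000.
\bibitem{BoBu} V. S. Borkar, A. Budhiraja. A further remark on dynamic programming for partially observed Markov processes. \emph{Stochastic Process. Appl.} 112, 2004.
\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{CGT} A. Cosso, G. Guatteri, G. Tessitore. Ergodic control of infinite dimensional SDEs with degenerate noise. arXiv preprint, April 2018; \emph{ESAIM Control Optim. Calc. Var.} 25, 2019.
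\bibitem{DKY} Y. E. Demirci, A. D. Kara, S. Y\"uksel. Average cost optimality of partially observed MDPs: contraction of nonlinear filters and existence of optimal solutions and approximations. \emph{SIAM J. Control Optim.} 62, 2024.
\bibitem{DFMP} R. Douc, G. Fort, E. Moulines, P. Priouret. Forgetting the initial distribution for hidden Markov models. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{GMR} N. Glatt-Holtz, J. C. Mattingly, G. Richards. On unique ergodicity in nonlinear stochastic partial differential equations. \emph{J. Stat. Phys.} 166, 2017.
\bibitem{HM} M. Hairer, J. C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36, 2008.
\bibitem{KP} I. Kharroubi, H. Pham. Feynman--Kac representation for Hamilton--Jacobi--Bellman IPDE. \emph{Ann. Probab.} 43, 2015.
\bibitem{KM} J. W. Kim, P. G. Mehta. Variance decay property for filter stability. \emph{IEEE Trans. Automat. Control} 69, 2024.
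\bibitem{KS} S. Kuksin, A. Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.
\bibitem{Pl} L. K. Platzman. Optimal infinite-horizon undiscounted control of finite probabilistic systems. \emph{SIAM J. Control Optim.} 18, 1980.
\bibitem{TvH} X. T. Tong, R. van Handel. Conditional ergodicity in infinite dimension. \emph{Ann. Probab.} 42, 2014.
\bibitem{vH} R. van Handel. The stability of conditional Markov processes and Markov chains in random environments. \emph{Ann. Probab.} 37, 2009.
\bibitem{Wh} N. Whiteley. Dimension-free Wasserstein contraction of nonlinear filters. \emph{Stochastic Process. Appl.} 135, 2021.
\end{thebibliography}

\end{document}
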